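\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\AA{{\mathbb{A}}}
\def\PP{{\mathbb{P}}}
\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\Oc{{\mathcal{O}}}
\def\Kc{{\mathcal{K}}}
\def\Sc{{\mathcal{S}}}
\def\Lc{{\mathcal{L}}}
\def\ag{{\mathfrak{a}}}
\def\pg{{\mathfrak{p}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
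\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Birch--Merriman theorem for eigendiscriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tensor of order $d$ and format $n\times\cdots\times n$ defines a rational self-map $\Psi$ of $\PP^{n-1}$. For all $n\geq 2$ and $d\geq 3$ we prove that there is an integer $k$ with the following property: up to conjugation by $\GL_n(\ZZ)$, only finitely many integral $\Psi$ have a given nonzero resultant and a given nonzero eigendiscriminant of the $k$-th iterate. The result holds over all rings of $S$-integers. It is a Shafarevich theorem for endomorphisms of projective spaces of any dimension, with no exceptional set, in which periodic points are only required to stay distinct modulo the primes outside $S$.
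\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A square integer matrix has two basic invariants, its determinant and the discriminant of its characteristic polynomial. Once they are given nonzero values, finitely many matrices remain up to conjugation by $\GL_n(\ZZ)$. Indeed, a theorem of Gy\H{o}ry \cite{Gyo73} leaves finitely many characteristic polynomials, and the Jordan--Zassenhaus theorem applies to each of them.

Both invariants extend to tensors. A tensor of order $d$ and format $n\times\cdots\times n$ gives a tuple $\Psi=(\psi_0,\ldots,\psi_{n-1})$ of forms of degree $d-1$ in $n$ variables. The determinant becomes the resultant $\Res(\Psi)$, which is nonzero when $\Psi$ defines an endomorphism $f$ of $\PP^{n-1}$. The eigenvectors become the fixed points of $f$, and their discriminant is the \emph{eigendiscriminant} $\Delta(\Psi)$ of Abo, Seigal and Sturmfels \cite{ASS17}. Bus\'e \cite{Bus20} obtained closed formulas for $\Delta$ when $n=3,4$. These formulas hold over $\ZZ$, so they can be used to find the primes at which the eigenvectors of an integer tensor collide.

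\medskip

We study the converse question: to what extent do these primes determine the tensor? For $n=2$ the eigendiscriminant is the discriminant of the binary form $x_0\psi_1-x_1\psi_0$, and the model is the theorem of Birch and Merriman \cite{BM72} on binary forms of given discriminant. In arithmetic dynamics the question is known as the dynamical Shafarevich problem. On $\PP^1$ it was treated, among others, by Szpiro and Tucker \cite{ST08}, Petsche and Stout \cite{PS15} and Silverman \cite{Sil18}. The last of these proves finiteness for maps with enough marked points that stay distinct modulo all primes outside a finite set $S$.

The argument on $\PP^1$ rests on the fact that cross-ratios of such points are $S$-units. In higher dimension, distinct points provide no such units, and Silverman observed that the direct extension of his theorem is false. Juul, Krieger, Looper and Mavraki \cite{JKLM} recovered a finiteness theorem on $\PP^{n-1}$ by imposing a general position condition on the marked points modulo every prime outside $S$. The eigendiscriminant gives no control of this kind.

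Our main result, Theorem \ref{thm:main}, shows that none is needed for periodic points. Let $\Psi^k$ denote the $k$-th iterate of $\Psi$. \emph{For every $n\geq2$ and $d\geq3$ there is an integer $k$ such that, for every nonzero integer $c$, the integer solutions of}
\begin{equation}\label{eq:main}
\Res(\Psi)\,\Delta(\Psi^k)=c
\end{equation}
\emph{lie in finitely many $\GL_n(\ZZ)$-conjugacy classes.} The same $k$ works over all rings of $S$-integers. Iteration cannot be avoided: for $k=1$ the $S$-integral solutions are never Zariski dense, but they may form infinitely many classes (Proposition \ref{prop:one} and Example \ref{ex:one}).

\medskip

The unit equation shows that the solutions of \eqref{eq:main} have finitely many multiplier spectra. The difficulty is that a multiplier spectrum does not determine a map up to finitely many choices. On $\PP^1$ the exceptions are the flexible Latt\`es families, by McMullen \cite{McM87}. In higher dimension there are further isospectral families \cite{Hut19}, and the generic finiteness theorem of Gauthier, Taflin and Vigny \cite{GTV} leaves an exceptional locus. We prove in Theorem \ref{thm:iso} that \emph{every} isospectral class contains only finitely many maps over a given number field with good reduction outside $S$, up to conjugacy. We do this without classifying the families. Periodic points give a tower of \'etale covers of an isospectral family. We show that every boundary divisor along which the maps degenerate splits into arbitrarily many components in this tower, and then apply the subspace theorem.

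Several ideas are borrowed. Passing to covers with many components at infinity goes back to Corvaja and Zannier \cite{CZ02}; we use it through the theorem of Ru and Vojta \cite{RV20}, which builds on \cite{Aut11}. The splitting comes from Gubler's equidistribution theorem \cite{Gub08} and an auxiliary criterion for good reduction, whose prototype on $\PP^1$ is due to Favre and Rivera-Letelier \cite{FRL10}. In the proof of this criterion, the use of log discrepancies follows \cite{BH14}, and the use of traces is modelled on \cite{Sch10,KT25}.

\medskip

Section \ref{sec:prelim} fixes the notation and states the results that we quote. Section \ref{sec:local} proves the criterion for good reduction. Section \ref{sec:iso} treats tensors with prescribed multipliers, and Section \ref{sec:main} treats equation \eqref{eq:main}.

\section{Notations and background material}\label{sec:prelim}

Throughout, $n\geq2$, $d\geq3$ and $e=d-1$. We identify a tensor with its tuple $\Psi$ of $n$ forms of degree $e$ in $x_0,\ldots,x_{n-1}$. We write $\Psi^*h=h\circ\Psi$, and $J_j$ for the Jacobian determinant of $\Psi^j$. Number fields are subfields of $\CC$, and $S$ is a finite set of places containing the archimedean ones.

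\subsection{Resultants and eigendiscriminants}\label{ss:res}
The tuples with $\Res(\Psi)\neq0$, up to scalars, form the affine variety $\End$ of endomorphisms of $\PP^{n-1}$ of algebraic degree $e$. The map defined by $\Psi$ is denoted by $f$. The group $\GL_n$ acts by $\Psi^g=g^{-1}\circ\Psi\circ g$. By \cite{Lev11,PST09}, there is a morphism
$$\varphi=(\varphi_1,\ldots,\varphi_m):\End\longrightarrow\AA^m$$
whose geometric fibres in characteristic zero are the conjugacy classes. We may take each $\varphi_i$ to be an integer polynomial divided by a power of $\Res$. Thus $\varphi(f)\in\Oc_S^m$ if $\Psi$ is defined over $\Oc_S$ and $\Res(\Psi)\in\Oc_S^*$.

When $\Res(\Psi)\neq0$, the eigenscheme of $\Psi^j$ is the finite scheme $\Fix(f^j)$. We write $\Delta(\Psi^j)$ for its eigendiscriminant, that is $\Delta_{n,e^j+1}(\Psi^j)$ in the notation of \cite{ASS17,Bus20}. It vanishes if and only if $\Fix(f^j)$ is not reduced. This is true in characteristic zero, hence also in all characteristics outside a finite set depending on $n,d,j$.

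\subsection{Multipliers}\label{ss:mult}
The schemes $\Fix(f^j)$ form a finite flat family $\Fix_j\to\End$. For $p\in\Fix(f^j)$, let $\Lambda_p$ be the differential of $f^j$ at $p$ and put $\chi_p(T)=\det(T-\Lambda_p)$. The point $p$ is reduced if and only if $\chi_p(1)\neq0$. The coefficients of
$$\sigma_j(f)=\prod_{p\in\Fix(f^j)}\bigl(z-\chi_p(T)\bigr),$$
where points are counted with multiplicity, are regular functions on $\End$. Two maps are \emph{isospectral} if they have the same $\sigma_j$ for all $j$. As $\End\times\End$ is noetherian, there is an integer $j_0=j_0(n,d)$ such that complex maps with the same $\sigma_1,\ldots,\sigma_{j_0}$ are isospectral.

Over $\CC$, the point $p$ is \emph{repelling} if all roots of $\chi_p$ have modulus greater than $1$. Briend and Duval \cite{BD99} proved that $f^j$ has $(1+o(1))e^{j(n-1)}$ repelling fixed points. On the other hand, $\Fix(f^j)$ is cut out by forms of degree $e^j+1$, so by B\'ezout's theorem
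\begin{equation}\label{eq:bezout}
\#\bigl(V\cap\Fix(f^j)\bigr)\leq\deg(V)\,(e^j+1)^{n-2}\quad\text{for every hypersurface $V$.}
\end{equation}

Suppose that $\Psi$ is defined over $\Oc_S$ with unit resultant. Then $\Fix(f^j)$ is finite over $\Oc_S$ and the coefficients of $\chi_p$ are integral over $\Oc_S$. If $\chi_p(1)$ is a unit outside $S$, then this scheme is \'etale along $p$, so $p$ is defined over an extension of bounded degree unramified outside $S$. By Hermite's theorem,
\begin{equation}\label{eq:hermite}
\text{all such points $p$ are rational over one number field, depending only on $K,S,n,d,j$.}
\end{equation}

\subsection{Green functions}\label{ss:green}
Let $F$ be the function field of a complex variety of dimension $r\geq1$. Let $v$ be a divisorial valuation of $F$, that is, the order of vanishing along a prime divisor of a normal projective model. Fix an extension of $v$ to $\overline F$, with completion $\Omega$, and put $|a|=\exp(-v(a))$. Let $\Psi$ be defined over $F$ with $\Res(\Psi)\neq0$. The Green function
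$$G(x)=\lim_j e^{-j}\log\max_i|\Psi^j(x)_i|$$
differs from $\log\max_i|x_i|$ by a bounded function, and $G\circ\Psi=eG$. The set $\Kc=\{G\leq0\}\subset\Omega^n$ satisfies $\Psi^{-1}(\Kc)=\Kc$. For $h\in\overline F[x]$ we set
$$\nu(h)=-\log\sup_{\Kc}|h|.$$
Since $\Kc$ is stable under scalars of absolute value at most $1$, $\nu(h)$ is the minimum of $\nu$ over the homogeneous components of $h$. Let $w_0$ be the Gauss valuation, so that $w_0(h)$ is the least valuation of a coefficient of $h$. There is a constant $C$ such that, for all nonzero forms $h$,
\begin{equation}\label{eq:nu}
\nu(\Psi^*h)=\nu(h),\qquad|\nu(h)-w_0(h)|\leq C\deg h.
\end{equation}

For a form $h$, the function $\|h\|(x)=|h(x)|\exp(-G(x)\deg h)$ is continuous on the Berkovich projective space over $\Omega$, and its maximum is $\exp(-\nu(h))$. The canonical measure $\mu$ of $f$ \cite{CL06} is the weak limit of the probability measures $\mu_j=e^{-j(n-1)}(f^j)^*\delta$, where $\delta$ is the Dirac mass at the Gauss point. It satisfies $f^*\mu=e^{n-1}\mu$, whence $f^{-1}(\supp\mu)\subset\supp\mu$.

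\subsection{Quoted theorems}\label{ss:quoted}
We rely on the following results.
\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{Gub08}, for the canonical metric. In the setting of \S\ref{ss:green}, take a net of periodic points in $\PP^{n-1}(\overline F)$ that eventually leaves every hypersurface. Then the uniform probability measures on their Galois orbits converge weakly to $\mu$.
\item[(B)] \cite[Theorem 1.2]{BCHM}. Let $W\to U$ be a projective morphism of complex quasi-projective varieties, and $(W,\Theta)$ a klt pair with $\Theta$ a $\QQ$-divisor and $K_W+\Theta$ big over $U$. Then its relative log canonical algebra is finitely generated.
\item[(C)] \cite{Bra21}, see also \cite{Xu14}. The smooth locus of a small neighbourhood of a complex klt singularity $(Y,y)$ has finite fundamental group. In particular, the finite maps from irreducible normal germs to $(Y,y)$ that are \'etale in codimension one have bounded degree.
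\item[(D)] \cite[General Theorem]{RV20}. Let $X$ be a projective variety over a number field $K$, let $\Lc$ be a big line bundle, and let $E_i$ be finitely many nonzero effective Cartier divisors that intersect properly. Put
$$\beta(\Lc,E)=\liminf_{N\to\infty}\frac{\sum_{l\geq1}h^0(N\Lc-lE)}{N\,h^0(N\Lc)}.$$
For $\varepsilon>0$, one has $\sum_i\beta(\Lc,E_i)\,m_S(x,E_i)\leq(1+\varepsilon)h_\Lc(x)+O(1)$ for all $x\in X(K)$ outside a proper closed subset. Here $m_S(x,E)$ is the sum of the local heights at the places in $S$.
\item[(E)] \cite{RW91}. Given $2n-1$ linear forms in general position in $n$ variables over $K$, only finitely many points of $\PP^{n-1}(K)$ have coordinates at which all these forms are $S$-units.
\item[(F)] \cite{Sto14}. Among the endomorphisms over $K$ with good reduction outside $S$, each $\overline K$-conjugacy class consists of finitely many $K$-conjugacy classes.
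\end{itemize}

\section{Good reduction along a divisor}\label{sec:local}

This section takes place in the setting of \S\ref{ss:green}. We put $R=F[x]$ and $L=F(x)$. Valuations of $L$ are normalized so as to extend $v$. A \emph{preimage} of a valuation $w$ under $\Psi^j$ is a valuation $w'$ with $w'\circ(\Psi^j)^*=w$. There are finitely many, and they are divisorial if $w$ is.

Put $q=e^j$. The ring $R$ is free of rank $q^n$ over $(\Psi^j)^*R$. A form $h$ has a characteristic polynomial
$$T^{q^n}+\sum_{i\geq1}(\Psi^j)^*(c_i)\,T^{q^n-i},$$
where $c_i$ is zero or a form of degree $i\deg(h)/q$. Its roots above a point $y$ are the values of $h$ on $\Psi^{-j}(y)$. The Newton polygon gives
\begin{equation}\label{eq:newton}
\nu(h)=\min_i\frac{\nu(c_i)}{i},\qquad\min_{w'}w'(h)=\min_i\frac{w(c_i)}{i},
\end{equation}
where $w'$ runs over the preimages of $w$ under $\Psi^j$.

Two lemmas come first. The first is a simple case of Izumi's inequality.

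\begin{lem}\label{lem:izumi}
For every divisorial valuation $w$ of $L$ there is a constant $C_w$ such that $w(h)\leq w_0(h)+C_w\deg h$ for all nonzero forms $h\in R$.
\end{lem}
\begin{proof}
A rational vector field has a pole of finite order along a divisor. So there is a constant $C_w$ with $w(\partial u/\partial x_i)\geq w(u)-C_w$ for all $u\in L$ and all $i$. Each coefficient of $h$ is a derivative of order $\deg h$, divided by a nonzero integer.
\end{proof}

\begin{lem}\label{lem:max}
For every form $h$, the function $\|h\|$ attains its maximum on $\supp\mu$.
\end{lem}
\begin{proof}
After a finite extension of $F$, we may assume $h\in R$. Let $M(h)$ be the maximum of $\|h\|$ on $\supp\mu$. Let $\Nm:R\to R$ be the norm along $\Psi$; it multiplies degrees by $e^{n-1}$. Lemma \ref{lem:izumi}, applied to the preimages of $w_0$ under $\Psi$, gives
$$e^{-n}w_0(\Nm h)\leq w_0(h)+C_1\deg h.$$
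Iterating and summing a geometric series, we get $e^{-nj}w_0(\Nm^jh)\leq w_0(h)+2C_1\deg h$. The integral $\int\log\|h\|\,d\mu_j$ is the value of $e^{-nj}\log\|\Nm^jh\|$ at the Gauss point. By \eqref{eq:nu} it is at least $-\nu(h)-C_2\deg h$, with $C_2$ independent of $h$ and $j$. Since $\log\|h\|$ is upper semicontinuous, the same bound holds for $\mu$. Thus
$$\log M(h)\geq-\nu(h)-C_2\deg h.$$
We apply this to the coefficients $c_i$. All preimages of a point of $\supp\mu$ lie in $\supp\mu$, so by \eqref{eq:newton}
$$\log M(h)\geq\max_i\frac{\log M(c_i)}{i}\geq-\nu(h)-\frac{C_2\deg h}{q}.$$
Now let $j$ tend to infinity.
\end{proof}

The criterion we need is the following.

\begin{prop}\label{prop:good}
Assume that $\nu(gh)=\nu(g)+\nu(h)$ for all forms $g,h$ over $\overline F$, and that $\nu(J_1)=0$. Then $f$ has potential good reduction at $v$. In particular $v(\varphi_i(f))\geq0$ for all $i$.
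\end{prop}

\begin{proof}
By Gauss's lemma, $\nu$ is a valuation on $\overline F(x)$. The chain rule and \eqref{eq:nu} give $\nu(J_j)=0$ for all $j$. Let $t$ be a uniformizer of $v$ and $\kappa$ the residue field. We shall prove that the polynomials with $\nu\geq0$ form a polynomial ring generated by linear forms.

\medskip\noindent\emph{Step 1: $\nu$ is discrete.}
Let $w'$ be a preimage of $\nu$ under $\Psi^j$. By \eqref{eq:newton} we have $w'\geq\nu$ on $R$. Every element of $L$ can be written $h/(\Psi^j)^*g$ with $g,h\in R$, so $w'\geq\nu$ on $L$, and hence $w'=\nu$. Thus $\nu$ is the only extension to $L$ of its restriction to $(\Psi^j)^*L$. The value groups agree by \eqref{eq:nu}, and there is no defect in residue characteristic zero. So the residue degree of $L$ over $\Psi^*L$ is $e^n$. Lifting a basis of the residue extension and clearing denominators, we find $b_1,\ldots,b_{e^n}\in R$ and a real number $\gamma$ such that
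$$\nu\Bigl(\sum_ib_i\,\Psi^*h_i\Bigr)=\gamma+\min_i\nu(h_i)\quad\text{for all }h_i\in L.$$
The $q^n$ products $b_I=b_{i_0}\cdot\Psi^*b_{i_1}\cdots(\Psi^{j-1})^*b_{i_{j-1}}$ have degree at most $C_3q$, with $C_3$ independent of $j$. By induction, $\nu(\sum a_Ib_I)=j\gamma+\min v(a_I)$ for $a_I\in F$. If $u_1,\ldots,u_s\in R$ have distinct values modulo $\ZZ$, then the $sq^n$ polynomials $u_lb_I$ are linearly independent over $F$. They have degree at most $C_3q+O(1)$. Counting dimensions as $j\to\infty$ gives $s\leq C_3^n/n!$. Therefore $\nu(L^*)=\frac1a\ZZ$ for some integer $a$.

We replace $F$ by $F(t^{1/a})$ and rescale the valuations. On $L$ this amounts to extracting a root of a unit, which is unramified. So from now on $\nu(L^*)=v(F^*)=\ZZ$. After conjugating $\Psi$ by a power of $t$, we also assume $\nu(x_i)\geq0$ for all $i$.

\medskip\noindent\emph{Step 2: $\nu$ is divisorial and minimizes the log discrepancy.}
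Choose a smooth affine variety $U$ with function field $F$ and \'etale coordinates $t,y_2,\ldots,y_r$, such that $D=\{t=0\}$ is a prime divisor inducing $v$. We shrink $U$ around the generic point of $D$ whenever convenient. In particular, $\Psi$ is regular with invertible resultant over $U\setminus D$. Put
$$\omega=dx_0\wedge\cdots\wedge dx_{n-1}\wedge\frac{dt}{t}\wedge dy_2\wedge\cdots\wedge dy_r.$$
For a divisorial valuation $w=\ord_E/\ord_E(t)$, let $\ld(w)=(1+\ord_E\omega)/\ord_E(t)$. For nonzero $h_0,\ldots,h_{n-1}\in R$ with Jacobian determinant $J(h)$, the form $J(h)\,\omega/\prod h_i$ is logarithmic, so it has at most a simple pole along $E$. That is,
\begin{equation}\label{eq:logform}
\ld(w)+w(J(h))\geq\sum_iw(h_i).
\end{equation}
Equality holds if all $w(h_i)$ vanish and the residues of the $h_i$ are algebraically independent over $\kappa$. If $w'$ is a preimage of $w$ under $\Psi^j$, the Hurwitz formula reads $\ld(w)=\ld(w')+w'(J_j)$.

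Let $w$ be divisorial and let $\lambda\geq0$ satisfy
\begin{equation}\label{eq:lambda}
w(h)\geq\nu(h)-\lambda\deg h\quad\text{for all forms }h.
\end{equation}
We claim that, for all nonzero forms $h_0,\ldots,h_{n-1}$,
\begin{equation}\label{eq:star}
\ld(w)+n\lambda+\nu(J(h))\geq\sum_i\nu(h_i).
\end{equation}
By \eqref{eq:newton}, each preimage $w'$ of $w$ under $\Psi^j$ satisfies \eqref{eq:lambda} with $\lambda/q$ in place of $\lambda$. As $J_j$ has degree $n(q-1)$ and $\nu(J_j)=0$, we get $\ld(w')\leq\ld(w)+n\lambda$. We may assume $J(h)\neq0$. By \eqref{eq:newton}, \eqref{eq:nu} and Lemma \ref{lem:izumi}, some preimage satisfies $w'(J(h))\leq\nu(J(h))+O(1/q)$. Apply \eqref{eq:logform} to this preimage and let $j\to\infty$. This proves \eqref{eq:star}.

Take $w=w_0$ in \eqref{eq:star}, and let all the $h_i$ but one be coordinates. We get a constant $C_4$ such that $\nu(\partial h/\partial x_i)\geq\nu(h)-C_4$ for all forms $h$, hence for all $h\in L$. So the $F$-derivations of $L$ that preserve the valuation ring of $\nu$ form a free module of rank $n$ over that ring. Its reduction modulo $t$ embeds in the space of $\kappa$-derivations of the residue field of $\nu$. This field therefore has transcendence degree at least $n$ over $\kappa$. By Zariski's criterion, $\nu$ is divisorial.

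The residue field of $\nu$ is generated by the residues of forms of value $0$. Choose $n$ such forms with algebraically independent residues. Then $b:=\ld(\nu)=-\nu(J(h))$ is an integer, and \eqref{eq:star} becomes
\begin{equation}\label{eq:lc}
\ld(w)\geq b-n\lambda\quad\text{whenever \eqref{eq:lambda} holds.}
\end{equation}

\medskip\noindent\emph{Step 3: finite generation.}
We show that the graded ring
$$R^\circ=\{u\in\CC[U][t^{-1}][x]:\nu(u)\geq0\}$$
is finitely generated over $\CC[U]$, after shrinking $U$. Fix $q=e^j$ with $q>n+2$ and $q\geq2(n+2)C$, where $C$ is as in \eqref{eq:nu} for the present coordinates. Regard $x$ as affine coordinates on $\PP^n$. The linear system spanned by $1$ and the components of $\Psi^j$ is free on $\PP^n\times(U\setminus D)$. By blowing up $\PP^n\times U$ above $D$ we obtain a smooth variety $W$ such that
\begin{itemize}
\item[-] the moving part of this system is free on $W$,
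\item[-] the preimage $\sum m_iE_i$ of $D$ has simple normal crossings, and each $E_i$ dominates $D$,
\item[-] $\nu=\ord_{E_0}$, so that $m_0=1$.
\end{itemize}
Put $w_i=\ord_{E_i}/m_i$. Let $P$ be a general $\CC$-linear combination of $1$ and the components of $\Psi^j$, let $\Gamma$ be the corresponding member of the moving part, and put $\alpha_i=-w_i(P)$. Then $\alpha_i\geq0$ and $\alpha_0=0$. For every form $c$ we have
$$w_i((\Psi^j)^*c)\geq w_0(c)-\alpha_i\deg c\geq\nu(c)-(\alpha_i+C)\deg c,$$
where $w_0$ on the right is the Gauss valuation; we use the notation $w_i$ for the divisors $E_i$ only when $i\neq0$. By \eqref{eq:newton}, $w_i$ satisfies \eqref{eq:lambda} with $\lambda_i=(\alpha_i+C)/q$.

By Bertini's theorem, the pair $(W,\Theta)$ with $\Theta=\frac{n+2}{q}\Gamma+\frac12\sum_{i\neq0}E_i$ is klt. Let $H_\infty$ be the strict transform of the hyperplane at infinity. Computing the divisors of $\omega$ and $P$, we find
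$$K_W+\Theta\sim_\QQ H_\infty+(b-1)E_0+\sum_{i\neq0}m_i\theta_iE_i,\qquad\theta_i=\ld(w_i)+\frac{(n+2)\alpha_i}{q}-\frac1{2m_i}.$$
This divisor is big over $U$. By \eqref{eq:lc} and the choice of $q$,
$$\theta_i\geq b-\frac12+2\lambda_i-\frac{(n+2)C}{q}\geq b-1+\lambda_i.$$
For $s$ divisible by $2q$, the sections of $s(K_W+\Theta)$ are the polynomials $u\in\CC[U][t^{-1}][x]$ of degree at most $s$ with $\nu(u)\geq-s(b-1)$ and $w_i(u)\geq-s\theta_i$ for $i\neq0$. The conditions on the $w_i$ follow from the condition on $\nu$, because $w_i(u)\geq\nu(u)-\lambda_is$. Multiplication by $t^{s(b-1)}$ thus identifies these sections with $\{u\in R^\circ:\deg u\leq s\}$. So $R^\circ$ is a quotient of a Veronese subalgebra of the log canonical algebra, and (B) applies.

\medskip\noindent\emph{Step 4: the model $Y=\Spec R^\circ$.}
The variety $Y$ is normal, and it equals $\AA^n\times(U\setminus D)$ over $U\setminus D$. The divisor $Y_D=\{t=0\}$ is reduced and irreducible, and $\nu$ is the order of vanishing along it. By \eqref{eq:nu} and \eqref{eq:newton}, $\Psi$ extends to a finite surjective endomorphism of $Y$ over $U$.

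The form $t^{1-b}\omega$ has neither zeros nor poles on $Y$. Let $E$ be a divisor over $Y$ whose centre dominates $D$, and $w$ its normalized valuation. Then $w\geq\nu$ on $R$, so \eqref{eq:lc} holds with $\lambda=0$. The log discrepancy of $E$ with respect to $Y$ is $\ord_E(t)(\ld(w)+1-b)$, which is positive. After shrinking $U$, the variety $Y$ is therefore klt.

Let $\partial=\partial/\partial t$, a derivation of $\CC[U]$. Consider the homogeneous ideal
$$\ag=\{g\in R^\circ:\text{some derivation $\delta$ of $R^\circ$ satisfies $\delta a=g\,\partial a$ for all $a\in\CC[U]$}\}.$$
The map $Y\to U$ is smooth off $Y_D$ and at the generic point of $Y_D$. So $\Sigma=V(\ag)$ is a proper closed subset of $Y_D$, stable under scaling of $x$. We may assume that all its components dominate $D$.

Let $\tau:R^\circ\to R^\circ$ be an additive map with $\tau(u\cdot(\Psi^j)^*h)=\tau(u)h$ for all $u,h$. If $\delta$ corresponds to $g\in\ag$, then $\tau\circ\delta\circ(\Psi^j)^*$ is a derivation corresponding to $\tau(g)$. Hence
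\begin{equation}\label{eq:compat}
\tau(\ag)\subset\ag.
\end{equation}
One such map is the trace $\Tr_j$ along $\Psi^j$. Another is $\tau_j(u)=\Tr_j(u/J_j)$. Indeed, $\tau_j(u)$ is regular off $Y_D$ because $J_j$ generates the different there. It is regular along $Y_D$ because $\nu(J_j)=0$ and $\nu$ is its own unique preimage.

\medskip\noindent\emph{Step 5: $\Sigma$ is empty.}
Let $x\notin\Sigma$ be a closed point of $Y$. Choose $g\in\ag$ that equals $1$ at $x$ and vanishes at the other points of $\Psi^{-1}(\Psi(x))$. The value of $\Tr_1(g)$ at $\Psi(x)$ is the local degree of $\Psi$ at $x$, which is nonzero. By \eqref{eq:compat}, $\Psi(x)\notin\Sigma$. Thus $\Psi^{-1}(\Sigma)\subset\Sigma$. The chain of closed sets $\Psi^{-j}(\Sigma)$ is stationary and $\Psi$ is surjective, so $\Psi^{-1}(\Sigma)=\Sigma$.

Suppose that $\Sigma\neq\emptyset$. The map $\Psi$ permutes its components. After replacing $\Psi$ by an iterate, going-down shows that some component $Z$ satisfies $\Psi^{-1}(Z)=Z$. Let $\pg$ be its ideal. There are two cases.

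Assume first that $J_1\in\pg$. Then $J_j=\prod_{i<j}(\Psi^i)^*J_1\in\pg^j$. Since $\pg$ is minimal over $\ag$, there are $j$ and $u\notin\pg$ with $uJ_j\in\ag$. Let $u'$ be the norm of $u$ along $\Psi^j$. Then $(\Psi^j)^*u'$ is a multiple of $u$, and $u'\notin\pg$ because $\Psi^{-j}(Z)=Z$. But \eqref{eq:compat} gives
$$q^nu'=\tau_j\bigl(J_j\cdot(\Psi^j)^*u'\bigr)\in\ag\subset\pg,$$
a contradiction.

Assume now that $J_1\notin\pg$. The generic fibre of $Z\to D$ is a cone of dimension $c\leq n-1$. On its coordinate ring, $(\Psi^j)^*$ is a finite injective endomorphism that multiplies degrees by $q$. Comparing Hilbert series shows that $\Psi^j:Z\to Z$ has degree $q^c$. Choose a very general closed point $y\in Z$. For every $j$, the set $\Psi^{-j}(y)$ consists of $q^c$ points of $Z$, and $J_j$ vanishes at none of them. The map $\Psi^j$ is unramified along $Y_D$, since it fixes the uniformizer $t$. So it is \'etale in codimension one near each of these points. By (C), its local degrees at these points are bounded independently of $j$. They add up to $q^n$, which is impossible for large $j$.

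\medskip\noindent\emph{Step 6: conclusion.}
We have $1\in\ag$, so $\partial$ extends to a derivation $\delta$ of $R^\circ$. Taking its component of degree $0$, we may assume that $\delta$ preserves the grading. Localize at the generic point of $D$. For each $l$, the lattices $\mathrm{Sym}^lR^\circ_1\subset R^\circ_l$ have the same rank and are stable under $\delta$. If $t^a$ kills their quotient for some $a\geq1$, so does $t^{a-1}$, because $at^{a-1}u=\delta(t^au)-t^a\delta u$. So the quotient is zero, and $R^\circ$ is the polynomial ring on a basis of $R_1^\circ$. As $\Psi^*$ is a finite endomorphism of this ring, $\Psi$ has integral coefficients and unit resultant in these coordinates.
\end{proof}

\section{Tensors with prescribed multipliers}\label{sec:iso}

Let $B\subset\End$ be an irreducible subvariety of positive dimension, defined over $\overline\QQ$, on which all the $\sigma_j$ are constant. On the restriction of $\Fix_j$ to $B$, the polynomial $\chi_p$ takes finitely many values, so it is locally constant. The repelling points therefore form an open and closed subscheme $\Rep_j$, which is finite and \'etale over $B$ of degree $(1+o(1))e^{j(n-1)}$.

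Let $F=\CC(B)$ and let $f$ be the generic map of the family. We call the points of the sets $\Rep_j(\overline F)$ repelling. They are Zariski dense in $\PP^{n-1}$ by \eqref{eq:bezout}. Let $F_j$ be the Galois extension of $F$ generated by the points of $\Rep_{j!}(\overline F)$, and put $F_\infty=\bigcup_jF_j$.

\begin{lem}\label{lem:split}
Let $v$ be a divisorial valuation of $F$ with $v(\varphi_i(f))<0$ for some $i$. Then the number of extensions of $v$ to $F_j$ tends to infinity with $j$.
\end{lem}
\begin{proof}
This number is nondecreasing in $j$. Assuming that it is bounded, we verify the hypotheses of Proposition \ref{prop:good}, which gives a contradiction.

Let $h$ be a form over a finite extension $F'$ of $F$. The number of extensions of $v$ to $F'F_j$ is also bounded. After replacing $F'$ by $F'F_j$ for a large $j$, the restriction of $v$ to $F'$ extends uniquely to $F'F_\infty$. Consequently, $\|h\|$ takes a single value on the Galois orbit over $F'$ of any repelling point $p$.

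Apply (A) over $F'$ to the functions $\theta\circ\|h\|$ with $\theta$ continuous. It shows that the image of $\mu$ under $\|h\|$ is the limit of the Dirac masses at the numbers $\|h\|(p)$, along any net of repelling points that eventually leaves every hypersurface. So $\|h\|$ is constant on $\supp\mu$, and $\|h\|(p)$ converges to this constant. By Lemma \ref{lem:max}, the constant is $\exp(-\nu(h))$. Since $\|gh\|=\|g\|\,\|h\|$ pointwise, we get $\nu(gh)=\nu(g)+\nu(h)$.

Suppose that $\nu(J_1)\neq0$. By the convergence just proved, there is a hypersurface $V$ such that $\log\|J_1\|(p)$ has the sign of $-\nu(J_1)$ at every repelling point $p\notin V$. By \eqref{eq:bezout}, only $O(je^{j(n-2)})$ fixed points of $f^j$ have an orbit that meets $V$. So for large $j$ some $p\in\Rep_j(\overline F)$ has an orbit disjoint from $V$. Choose a lift $\tilde p$ with $\Psi^j(\tilde p)=\tilde p$. The function $G$ vanishes on the orbit of $\tilde p$, and Euler's formula gives
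$$\prod_{i<j}\|J_1\|(f^i(p))=|J_j(\tilde p)|=|e^j\det\Lambda_p|=1,$$
because $\det\Lambda_p$ is a nonzero complex constant. The factors on the left are all greater than $1$ or all smaller than $1$. This is absurd, so $\nu(J_1)=0$.
\end{proof}

The next lemma turns such a splitting into a bound on heights.

\begin{lem}\label{lem:rv}
Let $X$ be a smooth projective variety over $\overline\QQ$, let $\sum D_i$ be a simple normal crossing divisor, and let $H=\sum a_iD_i$ be nef and big, with $a_i\geq0$. There is an integer $M$ with the following property. Let $\pi:X'\to X$ be a normal Galois cover, \'etale off $\bigcup D_i$, such that $\pi^{-1}(D_i)$ has at least $M$ components whenever $a_i>0$. Put $\Lc=\pi^*H$, and let $K$ be a number field over which these data are defined. Then on any set of points of $X'(K)$ with $h_\Lc(x)\leq m_S(x,\pi^*H)+O(1)$, the height $h_\Lc$ is bounded outside a proper closed subset.
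\end{lem}
\begin{proof}
By Abhyankar's lemma, $X'$ is locally a quotient of a Kummer cover. It is thus Cohen--Macaulay, $\pi$ is flat, and each $\pi^{-1}(D_i)$ is locally irreducible. So $\pi^*D_i$ is a sum of pairwise disjoint Cartier divisors, one for each component, permuted transitively by the Galois group. Taken over all $i$, these divisors intersect properly.

Let $E$ be one of them, lying above a divisor $D_i$ with $a_i>0$, and put $r=\dim X$. Choose an ample divisor $A$ on $X$ such that $A-H$ and all $A+D_i$ are very ample. On $E$ we have $\Oc(E)=\pi^*\Oc(D_i)$. Multiplying by general sections of $N(A-H)+l(A+D_i)$ and using the Galois action, we get
\begin{align*}
h^0\bigl(E,(N\Lc-lE)|_E\bigr)&\leq\frac1M\,h^0\bigl(\pi^*D_i,(N+l)\pi^*A\bigr)\\
&=\frac{\deg\pi}{M}\left(\frac{A^{r-1}\cdot D_i}{(r-1)!}+o(1)\right)(N+l)^{r-1}.
\end{align*}
Moreover $h^0(N\Lc)\sim(\deg\pi)\,H^rN^r/r!$. Fix $\rho>0$. Summing the estimate above, we obtain for $l\leq\rho N$
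$$h^0(N\Lc-lE)\geq h^0(N\Lc)\left(1-\frac{C_5\,\rho(1+\rho)^{r-1}}{M}-o(1)\right),$$
where $C_5$ does not depend on the cover. Take $\rho=8a$ with $a=\max a_i$, and then take $M$ so large that the fraction is at most $1/2$. Then $\beta(\Lc,E)\geq4a$ for all such $E$. Since $\pi^*H\leq a\sum E$, theorem (D) with $\varepsilon=1$ gives
$$4\,m_S(x,\pi^*H)\leq2h_\Lc(x)+O(1)$$
outside a proper closed subset. The claim follows.
\end{proof}

We can now prove finiteness within an isospectral class.

\begin{thm}\label{thm:iso}
Let $K$ be a number field, let $c\in\Oc_S$ be nonzero, and let $f_0\in\End(\CC)$. The tensors $\Psi$ over $\Oc_S$ whose resultant divides $c$ and whose map is isospectral to $f_0$ lie in finitely many orbits of $\GL_n(\Oc_S)\times\Oc_S^*$, acting by conjugation and scaling.
\end{thm}
\begin{proof}
We first show that these maps lie in finitely many $\overline K$-conjugacy classes. For this we may enlarge $K$ and $S$, so we assume that $c$ is a unit. Suppose that $\Sc$ is an infinite set of pairwise non-conjugate maps as in the statement. All values $\varphi(f)$ with $f\in\Sc$ lie in $\Oc_S^m$.

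Fix $j$. At the repelling fixed points $p$ of $f^j$, for $f\in\Sc$, the number $\chi_p(1)$ takes finitely many nonzero values. These are units outside a finite set of places depending on $j$. By \eqref{eq:hermite}, all these points are rational over one number field $K_j$.

The number of repelling fixed points of $f^j$ is the same for all $f\in\Sc$. By \S\ref{ss:mult} and \eqref{eq:bezout}, there is an integer $j_1$ such that each $f^{j_1}$ has $n+1$ repelling fixed points in general position. Conjugate each $f\in\Sc$ over $K_{j_1}$ so that these points become the standard projective frame. This changes neither $\varphi(f)$ nor the existence of the fields $K_j$.

Let $B$ be a component of positive dimension of the Zariski closure of $\Sc$ in $\End$. Then $\Sc\cap B$ is dense in $B$, and all $\sigma_j$ are constant on $B$. The $j_1$-th iterate of every map in $B$ fixes the standard frame. A map has finitely many conjugates with this property, so $\varphi$ is quasi-finite on $B$.

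Choose a smooth projective variety $X$ containing a dense open subset $B^\circ$ of $B$, such that $X\setminus B^\circ=\bigcup D_i$ has simple normal crossings and $\varphi$ extends to a morphism $X\to\PP^m$. The pull-back $H=\sum a_iD_i$ of the hyperplane at infinity is nef and big. We have $a_i>0$ exactly when some coordinate of $\varphi$ has a pole along $D_i$. Since $\varphi(f)\in\Oc_S^m$,
$$h_H(f)=m_S(f,H)+O(1)\quad\text{for }f\in\Sc\cap B^\circ.$$

Let $X_j\to X$ be the normal Galois cover corresponding to $F_j$. Over $B^\circ$ it is a connected component of a fibre power of $\Rep_{j!}$. So it is defined over $\overline\QQ$ and \'etale over $B^\circ$, and all its points above $\Sc\cap B^\circ$ are rational over one number field. By Lemma \ref{lem:split}, the hypothesis of Lemma \ref{lem:rv} holds for $X_j$ when $j$ is large. Thus the height of $\varphi(f)$ is bounded for $f\in\Sc\cap B^\circ$ outside a proper closed subset of $B^\circ$. By Northcott's theorem and the quasi-finiteness of $\varphi$, only finitely many points of $\Sc\cap B^\circ$ lie outside this subset. This contradicts the density of $\Sc\cap B$.

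\medskip

By (F), our maps lie in finitely many $K$-conjugacy classes. We return to the original $K$, $S$ and $c$, and consider one class. Fix a tensor $\Psi_0$ in it. Any other has the form $\Psi=\lambda\Psi_0^g$ with $\lambda\in K^*$ and $g\in\GL_n(K)$.

Let $\pg\notin S$, and use the maximum norm at $\pg$. The resultant identities give $|c|\,\|x\|^e\leq\|\Psi(x)\|\leq\|x\|^e$. So the set of points of $\overline{K_\pg}^{\,n}$ with bounded $\Psi$-orbit contains the unit ball and lies in the ball of radius $|c|^{-1/(e-1)}$. The same holds for $\Psi_0$, and $g$ maps the first set to a scalar multiple of the second. Hence
$$\|g\|_\pg\,\|g^{-1}\|_\pg\leq|c|_\pg^{-2/(e-1)}.$$
The lattice $g\Oc_S^n$ thus has finitely many possible homothety classes at each $\pg$ dividing $c$, and is homothetic to the standard lattice at all other $\pg\notin S$. As the class group is finite, $g$ lies in finitely many double cosets $K^*g_l\GL_n(\Oc_S)$. So $\Psi$ is $\GL_n(\Oc_S)$-conjugate to $\lambda'\Psi_0^{g_l}$ for some $l$ and some $\lambda'\in K^*$. Since $\Res(\Psi)$ divides $c$, there are finitely many choices for $\lambda'$ modulo $\Oc_S^*$.
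\end{proof}

\section{Tensors with prescribed eigendiscriminant}\label{sec:main}

It remains to see that the eigendiscriminant of a suitable iterate controls the multipliers. Recall the integer $j_0=j_0(n,d)$ of \S\ref{ss:mult}.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $d\geq3$, and let $k$ be a positive multiple of $2n\cdot j_0!$. For every number field $K$, every $S$ and every nonzero $c\in\Oc_S$, the tensors $\Psi$ over $\Oc_S$ with
$$\Res(\Psi)\,\Delta(\Psi^k)\in c\,\Oc_S^*$$
lie in finitely many orbits of $\GL_n(\Oc_S)\times\Oc_S^*$. In particular, the integer solutions of \eqref{eq:main} lie in finitely many $\GL_n(\ZZ)$-conjugacy classes.
\end{thm}
\begin{proof}
By Theorem \ref{thm:iso}, it suffices to show that the solutions lie in finitely many isospectral classes. For this we may enlarge $K$ and $S$. So we assume that $c$ is a unit, that $K$ contains the $k$-th roots of unity and, by \S\ref{ss:res}, that $\Fix(f^k)$ is \'etale over $\Oc_S$ for every solution. By \eqref{eq:hermite} we may also assume that all points of $\Fix(f^k)$ are $K$-rational for every solution.

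Let $j\leq j_0$ and $p\in\Fix(f^j)$, with multiplier matrix $\Lambda_p$ for $f^j$. Then $p$ is fixed by $f^k$, with differential $\Lambda_p^{k/j}$. By \'etaleness,
$$\prod_{\zeta^{k/j}=1}\chi_p(\zeta)=\pm\det\bigl(1-\Lambda_p^{k/j}\bigr)$$
is a unit. Each factor lies in $\Oc_S$, so it is a unit too. Since $2n$ divides $k/j$, the polynomial $\chi_p$ takes unit values at the $2n$-th roots of unity. Evaluation at these roots gives $2n$ linear forms in general position on the $n$-dimensional space of polynomials of degree at most $n-1$. By (E), and because $\chi_p$ is monic, there are finitely many possibilities for $\chi_p$. So $\sigma_1,\ldots,\sigma_{j_0}$ take finitely many values on the solutions, as required.
\end{proof}

Theorem \ref{thm:main} covers symmetric tensors, for which $\Psi$ is the gradient of a form of degree $d$ and $\Res(\Psi)$ is its discriminant up to a power of $d$. In dynamical language, it gives the following Shafarevich theorem.

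\begin{cor}
For $k$ as above, there are finitely many $K$-conjugacy classes of endomorphisms $f$ of $\PP^{n-1}_{\Oc_S}$ of algebraic degree $e$ such that $\Fix(f^k)$ is \'etale over $\Oc_S$.
\end{cor}
\begin{proof}
Enlarge $S$ so that $\Oc_S$ is principal and contains the inverses of the exceptional characteristics of \S\ref{ss:res}. Then $f$ is given by a tensor over $\Oc_S$ with $\Res(\Psi)\Delta(\Psi^k)\in\Oc_S^*$.
\end{proof}

\begin{rem}
The integer $j_0$ comes from a noetherian argument, and the proof uses the subspace theorem. We therefore obtain neither an explicit value of $k$ nor a bound on the heights of the solutions.
\end{rem}

We end with the case $k=1$, which involves only the eigendiscriminant of the tensor itself. A weaker statement holds there.

\begin{prop}\label{prop:one}
The maps defined by tensors over $\Oc_S$ with $\Res(\Psi)\Delta(\Psi)\in\Oc_S^*$ lie in a proper closed subset of $\End$ that is stable under conjugation.
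\end{prop}
\begin{proof}
Enlarge $K$ and $S$ as before. The holomorphic Lefschetz formula
$$\sum_{p\in\Fix(f)}\frac1{\chi_p(1)}=1$$
is then an equation in $S$-units. A minimal subsum equal to $1$ has no vanishing subsum. By the unit equation theorem of Evertse and van der Poorten--Schlickewei \cite[Chapter 6]{EG15}, some $\chi_p(1)$ belongs to a fixed finite set. The variety $\Fix_1$ is irreducible, being open in a projective bundle over $\PP^{n-1}$, and $\chi_p(1)$ is not constant on it. So this condition defines a proper closed subset of $\Fix_1$. Its image under the finite map $\Fix_1\to\End$ is the required subset.
\end{proof}

\begin{ex}\label{ex:one}
Finiteness fails for $k=1$, for all $n$ and $d$. Consider
$$\Psi_a=\bigl(x_0^e,\ x_1^e+ax_0^{e-1}x_1,\ x_2^e,\ \ldots,\ x_{n-1}^e\bigr),\qquad\Res(\Psi_a)=1.$$
The eigenvalues of the $\Lambda_p$ belong to $\{0,\ e,\ a,\ a+e(1-a)\}$. Hence every $\chi_p(1)$ is a product of powers of $1-a$ and $1-e$. If $S$ is large enough, $\Delta(\Psi_a)$ is an $S$-unit whenever $1-a$ is. The number $a$ is an eigenvalue of $\Lambda_p$ at $p=(1:0:\cdots:0)$. So these tensors give infinitely many conjugacy classes as $1-a$ runs over $\Oc_S^*$.
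\end{ex}

\end{document}
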